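# Tails of Multivariate Archimedean Copulas via a Mean Value Identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Charpentier and Segers' classification of the tails of multivariate Archimedean copulas, with all of its limit formulas and no added hypotheses. Near either corner of the unit cube, the basic tail probability is shown to be exactly a power sum $(\sum u_i^p)^{1/p}$ whose exponent is a mean value of the elasticity of the generator. The first-order formulas for both tails follow from continuity in $p$, and the second-order formula for near asymptotic dependence from differentiability at $p=1$. The other cases reduce to the fundamental theorem of calculus. From the theory of regular variation, only the uniform convergence theorem is used.

*Key words:* Archimedean copula, asymptotic independence, elasticity, mean value theorem, regular variation, tail dependence

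## 1. Introduction

Let $U=(U_1,\dots,U_d)$, $d\ge2$, be a random vector whose distribution function is an Archimedean copula,
$$C(u_1,\dots,u_d)=\phi^\leftarrow\big(\phi(u_1)+\dots+\phi(u_d)\big).\tag{1.1}$$
The generator $\phi:[0,1]\to[0,\infty]$ is continuous, convex and strictly decreasing, with $\phi(1)=0$. Its inverse $\phi^\leftarrow$ is extended by zero on $[\phi(0),\infty]$.

Charpentier and Segers [3] determined the lower and upper tails of $C$ from the behaviour of $\phi$ at $0$ and at $1$. Their main result is a decision tree with three classes for each tail. Its content consists of seven limit theorems and four corollaries. The asymptotically dependent classes go back to earlier work, including [2, 6].

Parts of the classification have since been revisited through the radial part of a simplex mixture [10] and through the frailty distribution [8]; see [9] for a review. For Laplace transforms $\phi^\leftarrow$, Li [11] derives the first-order formulas and a version of the lower-tail formula under asymptotic independence. Like [3], he relies on inversion theorems for regularly varying functions and on de Haan's class $\Gamma$.

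The purpose of this paper is to prove the whole classification more simply. The proofs in [3] transfer asymptotic information from $\phi$ to $\phi^\leftarrow$ and substitute it into (1.1), and each regime needs its own transfer argument. These arguments become unnecessary if one works directly with the equation $\phi(C)=\sum\phi(u_i)$. A single exact identity then gives three of the seven theorems, including the one with the longest original proof.

That identity, Lemma A below, is a local form of a classical principle: sums $h^{-1}(\sum h(u_i))$ can be compared when the ratio of their generators is monotone. See [7, Chapter III] and, for copulas, [5]. Letting an index vary with the threshold is the idea of penultimate approximation [4]. From [3] we keep the use of inclusion–exclusion, the joint treatment of Theorems 3.3 and 3.4, and the already short argument for near independence. No result of [3] is assumed.

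Section 2 describes the method. The results are stated in Sections 3 and 4, with the same numbers as in [3], and proved in Sections 5 and 6. Two elementary lemmas are proved in the appendices.

Throughout, $I$ is a non-empty subset of $\{1,\dots,d\}$, $k=|I|$ and $x_I=(x_i)_{i\in I}$. Vector inequalities are componentwise. Unless restricted further, $x$ and $y$ have coordinates in $(0,\infty)$. We put $z_i=x_i\wedge y_i$ for $i\in I$ and $z_i=y_i$ for $i\notin I$. Limits are taken as $s\downarrow0$, and $D$ denotes differentiation. As in [3], $\phi'$ is a nondecreasing version of the derivative. Finally,
$$f(t)=\phi(1-t),\qquad \ell(t)=f(t)/t,\qquad \phi'(1)=-\ell(0+).$$

## 2. Overview and an example

If $G$ is locally Lipschitz on $(0,1)$, as every finite convex function is, then
$$G(v)-G(u)=\langle tG'(t)\rangle_{u,v}\,\log(v/u).\tag{2.1}$$
Here $\langle\cdot\rangle_{u,v}$ is the average with respect to $\mathrm dt/t$ over the interval between $u$ and $v$, or the value at $u$ if $u=v$. For a positive, locally Lipschitz function $h$, let $\tau_h(t)=th'(t)/h(t)$ be its *elasticity*. Taking $G=\log h$ gives
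$$h(v)/h(u)=(v/u)^{\langle\tau_h\rangle_{u,v}}.\tag{2.2}$$
In particular, if $\tau_h(0+)=0$, then $h(v)\sim h(u)$ whenever $u,v\to0$ with $\log(v/u)$ bounded.

For $p\ne0$, write
$$N_p(x_I)=\Big(\sum_{i\in I}x_i^p\Big)^{1/p}.$$
Set $N_{-\infty}=\min$, $N_\infty=\max$ and, if $k\ge2$, $N_0=0$. For $k\ge2$, the map $p\mapsto N_p(x_I)$ is continuous on $[-\infty,0]$ and on $[1,\infty]$. At the endpoints this follows from the bounds
$$k^{1/p}\min x_I\le N_p(x_I)\le(\min x_I)\wedge(k^{1/p}\max x_I)\qquad(p<0),$$
$$\max x_I\le N_p(x_I)\le k^{1/p}\max x_I\qquad(p>0).$$

Lemma A turns (2.2) into two exact formulas for small $u_i$:
$$\Pr[\forall i\in I:U_i\le u_i]=N_p(u_I),\qquad \Pr[\exists i\in I:U_i>1-u_i]=N_q(u_I).$$
The first requires $\phi(0)=\infty$. The exponents depend on $u_I$: $p$ is a mean value of $\tau_\phi$ near zero, and $q$ is one of $\tau_f$. The table compares the resulting proofs with the original ones.

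| Theorem | Argument in [3] | Argument here |
|---|---|---|
| 3.1, 4.1 | Regular variation of the generator and of its inverse; five cases | Continuity of $N_p$ in $p$ |
| 4.6 | Second-order expansion of $f$; an implicit remainder is first bounded, then evaluated | Derivative of $N_p$ at $p=1$ |
| 3.3, 3.4 | Regular variation of $-\phi'$, class $\Pi$, self-neglect, class $\Gamma$ | Formula (2.1), used twice |
| 4.5 | Volume formula; regular variation of the inverse and of its derivative | One increment of $f$ |
| 4.3 | Iterated differences | The same |

For example, model (23) of [3] has $f(t)=t\{\log(1/t)\}^{-\theta}$, so that $\tau_f(t)=1+\theta/\log(1/t)$. Hence
$$\Pr[U_1>1-s,\ U_2>1-s]=s(2-2^{1/q}),\qquad q-1\sim\theta/\log(1/s).$$
The probability is therefore asymptotic to $(2\theta\log2)\,s/\log(1/s)$.

The one result we quote is the uniform convergence theorem [1, Theorems 1.2.1 and 1.5.2]. A positive measurable function $R$ is *regularly varying* at infinity with finite index $\alpha$ if $R(ct)/R(t)\to c^\alpha$ as $t\to\infty$ for each $c>0$. It is *slowly varying* if $\alpha=0$. The theorem says that this convergence is uniform for $c$ in compact subsets of $(0,\infty)$. The definitions and the theorem also apply with $t\downarrow0$.

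## 3. Lower tail

Assume that $\theta_0=-\lim\tau_\phi(s)$ exists in $[0,\infty]$.

### 3.1. Asymptotic dependence

**Theorem 3.1.** *If $k\ge2$, then $s^{-1}\Pr[U_I\le sx_I]\to N_{-\theta_0}(x_I)$.*

The limit is positive exactly when $\theta_0>0$. In that case, a quotient of two limits gives the conditional law.

**Corollary 3.2.** *If $\theta_0>0$, then*
$$\Pr[U\le sy\mid U_I\le sx_I]\to N_{-\theta_0}(z)/N_{-\theta_0}(x_I).$$

### 3.2. Asymptotic independence: non-strict generators

Let $\phi(0)<\infty$. Convexity gives $0\le-s\phi'(s)\le\phi(0)-\phi(s)\to0$, so $\theta_0=0$. For small $s$ we have $2\phi(s)\ge\phi(0)$, and then $\Pr[U_i\le s,\ U_j\le s]=0$ for $i\ne j$.

### 3.3. Asymptotic independence: strict generators

For $\phi(0)=\infty$, put $\psi=-1/D(\log\phi^\leftarrow)$; that is, $\psi(\phi(t))=-t\phi'(t)>0$ for $0<t<1$.

**Theorem 3.3.** *Suppose that $\phi(0)=\infty$, that $\theta_0=0$, and that $\psi$ is regularly varying at infinity with finite index $\kappa$. Then $\kappa\le1$ and*
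$$\frac{\Pr[U_I\le sx_I]}{\phi^\leftarrow(k\phi(s))}\to\prod_{i\in I}x_i^{k^{-\kappa}}.$$

The coordinates outside $I$ live on the scale $\chi_s(y)=\phi^\leftarrow(\psi(\phi(s))/y)$.

**Theorem 3.4.** *Under the same hypotheses,*
$$\Pr[U_I\le sy_I;\ \forall i\notin I:U_i\le\chi_s(y_i)\mid U_I\le sx_I]\to\prod_{i\in I}\Big(\frac{y_i}{x_i}\wedge1\Big)^{k^{-\kappa}}\prod_{i\notin I}e^{-k^{-\kappa}/y_i}.$$
*Moreover:*

*(i) $\chi_s$ is an increasing homeomorphism from $[0,\infty]$ onto $[0,1]$ for $0<s<1$;*

*(ii) $s/\chi_s(y)\to0$ for $0<y<\infty$.*

## 4. Upper tail

Convexity and $f(0)=0$ imply $\tau_f\ge1$. Write $\theta_1=\lim\tau_f(s)\in[1,\infty]$ when the limit exists.

### 4.1. Asymptotic dependence

Define
$$r(x_I;\theta)=\sum_{\varnothing\ne J\subset I}(-1)^{|J|-1}N_\theta(x_J).$$

**Theorem 4.1.** *If $\theta_1$ exists and $k\ge2$, then*
$$s^{-1}\Pr[U_I\ge1-sx_I]\to r(x_I;\theta_1).$$
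*The limit is zero if $\theta_1=1$ and positive otherwise. It equals $\min x_I$ if $\theta_1=\infty$.*

As before, division gives the conditional law.

**Corollary 4.2.** *If $\theta_1>1$, then*
$$\Pr[U\ge1-sy\mid U_I\ge1-sx_I]\to r(z;\theta_1)/r(x_I;\theta_1).$$

### 4.2. Asymptotic independence: near independence

**Theorem 4.3.** *Suppose that $\phi^\leftarrow$ is $k$ times continuously differentiable on $(0,\infty)$ and that $(-D)^k\phi^\leftarrow$ has a finite limit $(-D)^k\phi^\leftarrow(0)$ at zero. Then $\phi'(1)<0$. If $y_i\le1$ for $i\notin I$ and $b=\sum_{i\notin I}\phi(y_i)$, then*
$$s^{-k}\Pr[U_I\ge1-sx_I,\ U_{I^c}\le y_{I^c}]\to|\phi'(1)|^k\,(-D)^k\phi^\leftarrow(b)\prod_{i\in I}x_i.$$

Dividing by the case $y_{I^c}=(1,\dots,1)$ gives the following.

**Corollary 4.4.** *If in addition $(-D)^k\phi^\leftarrow(0)>0$, then*
$$\Pr[U_I\ge1-sy_I,\ U_{I^c}\le y_{I^c}\mid U_I\ge1-sx_I]\to\frac{(-D)^k\phi^\leftarrow(b)}{(-D)^k\phi^\leftarrow(0)}\prod_{i\in I}\Big(\frac{y_i}{x_i}\wedge1\Big).$$

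### 4.3. Asymptotic independence: near asymptotic dependence

**Theorem 4.5.** *Suppose that $\phi'(1)=0$ and $\theta_1=1$. Then $\ell$ is strictly increasing and slowly varying at zero. With $\eta_s(x)=\ell^{-1}(\ell(s)/x)$, defined for small $s$, we have for $x_1,\dots,x_d\in(0,1]$*
$$\Pr[U_1>1-sx_1;\ \forall j\ge2:U_j\le1-\eta_s(x_j)\mid U_1>1-s]\to x_1\min(x_2,\dots,x_d).$$
*Moreover:*

*(i) $\eta_s(x)\to0$ for $0<x<\infty$;*

*(ii) $s/\eta_s(x)\to0$ for $0<x<1$.*

The joint survival probability is governed by
$$L(t)=t\ell'(t)=f'(t)-\ell(t),\qquad g=L/\ell=\tau_\ell=\tau_f-1.$$
Write $\sigma_J=\sum_{j\in J}x_j$.

**Theorem 4.6.** *Suppose that $L$ is positive and slowly varying at zero. Then so is $g$, and $g(s)\to0$. For $k\ge2$,*
$$\frac{\Pr[U_I\ge1-sx_I]}{s\,g(s)}\to\rho(x_I),$$
*where*
$$\rho(x_I)=\sum_{\varnothing\ne J\subset I}(-1)^{|J|}\sigma_J\log\sigma_J=(k-2)!\int_{\prod_{i\in I}[0,x_i]}\Big(\sum_{i\in I}t_i\Big)^{1-k}\mathrm dt_I.$$

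In [3] it is also assumed that $\phi'(1)=0$; the proof below does not need this. The integral shows that $\rho>0$, so we may again divide.

**Corollary 4.7.** *Under the same hypothesis, for $k\ge2$,*
$$\Pr[U\ge1-sy\mid U_I\ge1-sx_I]\to\rho(z)/\rho(x_I).$$

Two misprints in the arXiv version of [3] have been corrected here. There, Corollary 4.4 has $y_j$ in place of $(y_i/x_i)\wedge1$, and Corollary 4.7 has $sx_iy_i$ in place of $sy_i$.

## 5. Lower tail: Proofs

### 5.1. Proof of Theorem 3.1

By Subsection 3.2 we may assume $\phi(0)=\infty$. Then $w=\Pr[U_I\le sx_I]$ satisfies
$$0<w\le s\min x_I,\qquad \phi(w)=\sum_{i\in I}\phi(sx_i).$$
Lemma A gives $w=sN_p(x_I)$, where $p<0$ lies between the infimum and the supremum of $\tau_\phi$ on $(0,s\max x_I]$. Thus $p\to-\theta_0$, and $w/s\to N_{-\theta_0}(x_I)$ by continuity. ∎

### 5.2. Proofs of Theorems 3.3 and 3.4

Put $a_s=\psi(\phi(s))=-s\phi'(s)$. The hypothesis $\theta_0=0$ says that $a_s=o(\phi(s))$, that is, $\psi(t)/t\to0$ as $t\to\infty$. This excludes $\kappa>1$, since the positive sequence $\psi(2^n)/2^n$ would then eventually increase.

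Property (i) holds because $\chi_s$ is a composition of two decreasing homeomorphisms. By (2.2), $\phi(\lambda s)\sim\phi(s)$ for every $\lambda>0$. So for small $s$ we have $a_s/y<\phi(\lambda s)$, that is, $\chi_s(y)>\lambda s$. This proves (ii).

Let $u,v\in(0,1)$ depend on $s$ in such a way that $\phi(u)\sim\phi(v)\sim c\phi(s)$ for some $c>0$. By monotonicity of $\phi$ and the uniform convergence theorem, $-t\phi'(t)=\psi(\phi(t))\sim c^\kappa a_s$ uniformly for $t$ between $u$ and $v$. Hence (2.1) gives
$$\phi(u)-\phi(v)=\{c^\kappa+o(1)\}\,a_s\log(v/u).\tag{5.1}$$
No bound on $v/u$ is needed here. Now let
$$P=\Pr[U_I\le sx_I;\ \forall i\notin I:U_i\le\chi_s(x_i)],\qquad Q=\phi^\leftarrow(k\phi(s)).$$
By (1.1), and by (5.1) with $c=1$,
$$\frac{\phi(P)-\phi(Q)}{a_s}=\sum_{i\in I}\frac{\phi(sx_i)-\phi(s)}{a_s}+\sum_{i\notin I}\frac1{x_i}\ \to\ \xi:=-\sum_{i\in I}\log x_i+\sum_{i\notin I}\frac1{x_i}.$$
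Since $a_s=o(\phi(s))$, it follows that $\phi(P)\sim\phi(Q)=k\phi(s)$. Thus (5.1) applies to $P$ and $Q$ with $c=k$, and yields
$$P/Q\to\exp(-k^{-\kappa}\xi).\tag{5.2}$$
The same computation without the terms $i\notin I$ proves Theorem 3.3. For Theorem 3.4, replace $x$ by $z$ in (5.2) and divide by the limit in Theorem 3.3. ∎

## 6. Upper tail: Proofs

For positive $u_j$ with $\sum_{j\in J}u_j<1$, let $W(u_J)=\Pr[\exists j\in J:U_j>1-u_j]$. Then
$$\max_{j\in J}u_j\le W(u_J)\le\sum_{j\in J}u_j,\qquad f(W(u_J))=\sum_{j\in J}f(u_j).\tag{6.1}$$
The inequalities hold because the margins are uniform. The equation follows from (1.1), since $1-W(u_J)>0$.

### 6.1. Proof of Theorem 4.1

Apply Lemma A to (6.1) with $u=sx$, and use inclusion–exclusion. For small $s$,
$$s^{-1}\Pr[U_I\ge1-sx_I]=\sum_{\varnothing\ne J\subset I}(-1)^{|J|-1}N_{p_J}(x_J),\tag{6.2}$$
where each $p_J$ lies between the infimum and the supremum of $\tau_f$ on $[s\min x_I,\ s\sigma_I]$. For a singleton $J$, any such exponent will do. Since $p_J\to\theta_1$, the sum tends to $r(x_I;\theta_1)$.

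It remains to check the stated values. For $k\ge2$ and any real numbers $c_j$,
$$\sum_{J\subset I}(-1)^{|J|}\sum_{j\in J}c_j=0,\tag{6.3}$$
because the coefficient of $c_j$ is $-(1-1)^{k-1}$. Hence $r(x_I;1)=0$. Inclusion–exclusion for the intervals $[0,x_i]$ gives $r(x_I;\infty)=\min x_I$. For $1<\theta<\infty$, the function $H(t)=-t^{1/\theta}$ has $(-D)^kH>0$. Lemma B with $b=0$ and $a_i=x_i^\theta$ then gives $r(x_I;\theta)>0$. ∎

### 6.2. Proof of Theorem 4.3

The function $D^k\phi^\leftarrow$ is bounded on $(0,1]$. Integrating $k-1$ times from the point $1$ shows that $|D\phi^\leftarrow|\le M$ there, for some finite $M$. Hence
$$s=\phi^\leftarrow(0)-\phi^\leftarrow(f(s))\le Mf(s)$$
for small $s$, and so $\phi'(1)<0$.

By inclusion–exclusion, the probability in the theorem equals
$$\sum_{J\subset I}(-1)^{|J|}\phi^\leftarrow\Big(b+\sum_{j\in J}f(sx_j)\Big).$$
By Lemma B, this is $\prod_{i\in I}f(sx_i)$ times an average of values of $(-D)^k\phi^\leftarrow$ on $[b,\ b+\sum_{i\in I}f(sx_i)]$. The average tends to $(-D)^k\phi^\leftarrow(b)$, and $f(sx_i)/s\to|\phi'(1)|x_i$. ∎

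### 6.3. Proof of Theorem 4.5

The function $\ell$ is positive and continuous, with $\ell(0+)=0$, and it is nondecreasing by convexity of $f$. If $\ell(u)=\ell(v)$ for some $u<v$, then $f$ is linear on $[0,v]$, contrary to $\ell(0+)=0$. So $\ell$ is strictly increasing, and (i) follows.

Since $\tau_\ell=\tau_f-1\to0$, formula (2.2) gives $\ell(\lambda s)\sim\ell(s)$ for every $\lambda>0$. For $x<1$ and small $s$ we therefore have $\ell(\lambda s)<\ell(s)/x$, that is, $\eta_s(x)>\lambda s$. This proves (ii).

Put $m=\min(x_2,\dots,x_d)$ and $\eta=\eta_s(m)$, so that $\eta=\max_{j\ge2}\eta_s(x_j)\ge s$. The conditional probability equals $(B-A)/s$, where
$$A=W(\eta_s(x_2),\dots,\eta_s(x_d)),\qquad B=W(sx_1,\eta_s(x_2),\dots,\eta_s(x_d)).$$
By (6.1), $\eta\le A\le B\le d\eta$. By (2.2), $f'=\tau_f\,\ell\sim\ell(\eta)=\ell(s)/m$ uniformly on $[\eta,d\eta]$. Using (6.1) once more,
$$sx_1\ell(s)\sim f(sx_1)=f(B)-f(A)\sim(B-A)\,\ell(s)/m.$$
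Thus $(B-A)/s\to x_1m$. ∎

### 6.4. Proof of Theorem 4.6

For $0<\varepsilon<1$, formula (2.1) and the uniform convergence theorem give
$$\ell(s)\ge\ell(s)-\ell(\varepsilon s)\sim L(s)\log(1/\varepsilon).$$
As $\varepsilon$ is arbitrary, $g=L/\ell\to0$. By (2.2), $\ell$ is slowly varying, and hence so is the positive function $g$.

Since $\tau_f=1+g$, the uniform convergence theorem shows that the exponents in (6.2) satisfy $p_J-1\sim g(s)$. Differentiation of $N_p$ at $p=1$ gives
$$N_{p_J}(x_J)=\sigma_J+g(s)\Big(\sum_{j\in J}x_j\log x_j-\sigma_J\log\sigma_J\Big)+o(g(s)).$$
Insert this into (6.2). The terms $\sigma_J$ and $\sum_{j\in J}x_j\log x_j$ drop out by (6.3), which leaves the first expression for $\rho$.

The second expression is Lemma B with $b=0$, $a_i=x_i$ and $H(t)=t\log t$, $H(0)=0$. Indeed, $(-D)^kH(t)=(k-2)!\,t^{1-k}$ for $k\ge2$. ∎

## Appendix A. A mean value identity

**Lemma A.** *Let $h:(0,1)\to(0,\infty)$ be strictly monotone and locally Lipschitz. Let $k\ge2$, and let $u_1,\dots,u_k,w\in(0,1)$ satisfy $h(w)=h(u_1)+\dots+h(u_k)$. Then*
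$$w=(u_1^p+\dots+u_k^p)^{1/p}$$
*for some $p\ne0$ between the infimum and the supremum of $\tau_h$ on the smallest interval containing $u_1,\dots,u_k,w$.*

*Proof.* Put $p_i=\langle\tau_h\rangle_{w,u_i}$. Dividing the hypothesis by $h(w)$ and using (2.2), we get
$$\sum_{i=1}^k(u_i/w)^{p_i}=1.$$
Since $h(u_i)<h(w)$ for all $i$, the ratios $u_i/w$ are all below $1$ or all above $1$. The terms are therefore monotone in their exponents, all in the same direction. It follows that $1$ lies between the values of $\sum_i(u_i/w)^p$ at $p=\min p_i$ and at $p=\max p_i$. By continuity, the sum equals $1$ at some intermediate $p$, and $p\ne0$ because $k\ge2$. ∎

## Appendix B. Iterated differences

The following formula is standard; a version of it appears in [3, Appendix B].

**Lemma B.** *Let $H$ be continuous on $[0,\infty)$ and $k$ times continuously differentiable on $(0,\infty)$. Suppose that $(-D)^kH$ is nonnegative, or that it is bounded near zero. For $b\ge0$ and $a_1,\dots,a_k>0$,*
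$$\sum_{J\subset\{1,\dots,k\}}(-1)^{|J|}H\Big(b+\sum_{j\in J}a_j\Big)=\int_0^{a_1}\!\!\cdots\int_0^{a_k}(-D)^kH(b+t_1+\dots+t_k)\,\mathrm dt_k\cdots\mathrm dt_1.$$

*Proof.* Integrate over $\prod_i[\varepsilon,a_i]$, one variable at a time. The result is
$$\sum_J(-1)^{|J|}H\Big(b+\sum_{j\in J}a_j+(k-|J|)\varepsilon\Big).$$
Let $\varepsilon\downarrow0$, using continuity of $H$ for the sum and monotone or dominated convergence for the integral. ∎
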